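\documentclass[sort&compress,final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Optimal kinematical constraints on f(R) theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
Necessary and sufficient conditions are given for a set of density and kinematical parameters to occur in some stable metric $f(R)$ theory, along a flat cosmological solution with positive and decreasing curvature. The conditions depend on the Lagrangian only through $\ep=1-df/dR$ today. It follows that the distances, the Hubble parameter and the past deceleration parameter differ from those of the $\Lambda$CDM model by at most $O(\ep)$, $O(\ep^{2/3})$ and $O(\ep^{1/3})$ respectively, and that the three exponents are optimal. A linear bound on the distances is also proved without assuming stability or monotonicity.
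\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) has passed every local test so far \cite{will}. On cosmological scales it needs a dark energy of unknown origin, and recent distance measurements have renewed the interest in expansion laws other than that of the $\Lambda$CDM model \cite{desi}. A much-studied alternative is defined by the action
\beq
S=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\,f(R)+S_{\rm M},
\label{act}
\eeq
taken here in its metric version \footnote{See \cite{over,dft} for reviews. Derivatives of $f$ are written $f_R$ and $f_{RR}$, and $R$ is positive in de Sitter space.}.

Perez Bergliaffa \cite{over,pb} showed that the positivity of the matter density restricts the present values of the Hubble, deceleration and jerk parameters by
\beq
3q_0H_0^2f_R(R_0)+\frac{f(R_0)}{2}+18H_0^4f_{RR}(R_0)\,(j_0-q_0-2)\geq0,
\label{old}
\eeq
and that the vanishing of the pressure fixes the snap $s_0$ in terms of $f$ and its first three derivatives \footnote{Eqn.(\ref{old}) has been translated to our sign convention. For later work along these lines see \cite{ccs,tp}.}. These relations test one Lagrangian at a time. They do not restrict the class as a whole, since any kinematics satisfies them for a suitable choice of $f$ near $R_0$. In the same direction, large families of expansion laws can be reproduced by reconstructing $f$, if its stability is not required \cite{shs,ps,bam}.

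Less is known when $f$ is arbitrary but stable, and $\ep=1-f_R(R_0)$ is small, as screening demands \cite{hs}. Brax {\it et al.} \cite{brax} estimated that the effective dark energy obeys $|1+w|\Omega_{\rm de}\sim\ep$, taking $f_R$ to vary on the Hubble time scale. Wang, Hui and Khoury \cite{whk} excluded self-acceleration in screened theories \footnote{The step from local tests to a small $\ep$ was disputed in \cite{ty}. It plays no role here, since $\ep$ is treated as a parameter.}. The work closest to ours is that of Ceron-Hurtado, He and Li \cite{chl}. They required a monotonic curvature, $f_{RR}>0$ and $\ep\leq10^{-6}$, and found numerically that $|1+w|\lesssim10^{-5}$ when $w$ is linear in the scale factor \footnote{Constant $w$ was confronted with data in \cite{bbp}. Larger excursions of $w$ in steep models were noticed in \cite{gamma}.}.

We shall solve this problem with no ansatz for $f$ or $w$. Eqn.(\ref{old}) will be replaced by conditions that are both necessary and sufficient. They show that the linear estimate for $w$ does not follow from stability and a small $\ep$: the optimal bound is a cube root. The linear law will be proved instead for the distances. The next section collects the equations that are needed.

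\section{Cosmology in metric $f(R)$ theories}

\subsection{Equations of motion}

Consider an expanding flat Friedmann-Lema\^itre-Robertson-Walker metric with dust and radiation, in units such that $a_0=H_0=1$. A prime denotes the derivative with respect to $N=\ln a$. Let
$$
u=H^2,\quad F=f_R,\quad m=\frac{\kappa\rho_m}{3}=\frac{\Omega_m}{a^{3}},\quad
r=\frac{\kappa\rho_r}{3}=\frac{\Omega_r}{a^{4}},\quad W=\frac{RF-f}{6},
$$
with constants $\Omega_m>0$ and $\Omega_r\geq0$. The kinematical parameters are
$$
q=-\frac{\ddot a}{aH^2},\qquad j=\frac{1}{aH^3}\frac{d^3a}{dt^3},\qquad s=\frac{1}{aH^4}\frac{d^4a}{dt^4},
$$
and so on. They are related to the curvature by
\beq
R=3u'+12u=6(1-q)u,\qquad R'=6(j-q-2)u.
\label{R}
\eeq
Since matter is conserved, the field equations reduce to
\beq
u(F+F')=m+r+W,
\label{fr}
\eeq
where $W'=RF'/6$ by the definition of $W$. Differentiating, we get
\beq
u'\left(F+\tfrac12F'\right)+u(F''-F')=-3m-4r,
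\label{lin}
\eeq
which is linear in $u$ for a given $F$, and linear in $F$ for a given $u$. Two consequences will be used. The first is the trace equation,
\beq
\frac{H}{a^3}\,(a^3HF')'=m+\frac{RF-2f}{3}.
\label{tr}
\eeq
The second is obtained by applying $d/dN+4$ to Eqn.(\ref{lin}):
\beq
\tfrac13\left(F+\tfrac12F'\right)R'=-3m-u(F'''+3F''-4F')-\tfrac32u'F''.
\label{third}
\eeq

In GR with a cosmological constant, the same $H$ and the same densities would give the deceleration parameter
$$
q_*=-1+\frac{3m+4r}{2u}.
$$
Hence the effective dark energy, of density $3H^2/\kappa-\rho_m-\rho_r$, satisfies $(1+w)\Omega_{\rm de}=\frac23(q-q_*)$.

\subsection{Admissible cosmologies}

A smooth $f$ together with a solution defined for $0<a\leq1$ will be called an {\it admissible cosmology} if
\begin{itemize}
\item $f_R>0$ and $f_{RR}>0$ for $R\geq R_0$, and $f_R\to1$ as $R\to\infty$;
\item $R>0$ and $R'<0$ along the solution.
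\end{itemize}
The first item contains the usual conditions for stability and for the recovery of GR at high curvature \cite{ps}. The second selects solutions in which the curvature does not oscillate, as in \cite{chl}. Together they imply that $0<F<1$ and $F'<0$.

\section{The allowed kinematical parameters}

Given $\Omega_m$, $\Omega_r$ and a number $q<1$, define
\beq
h^2=\frac{1-q}{2},\qquad C=\frac{1+q}{2},\qquad \eta=\frac{2(1+q-2\Omega_r)}{3\Omega_m}.
\label{def}
\eeq
For $\eta>0$ and $0<b<1$, let
\beq
\Phi_b=\frac{\Omega_m}{4}\int_b^1\frac{a^4b^{-3}-4a+3b}{(h^2a^4+C)^{3/2}}\,da .
\label{phi}
\eeq
The numerator equals $(a-b)^2(a^2+2ab+3b^2)/b^3$ and decreases with $b$, so $\Phi_b$ is positive and decreasing in $b$. Set $\Phi(q)=\Phi_\eta$ if $0<\eta<1$, and $\Phi(q)=0$ if $\eta\geq1$. Our main result is the following.

\medskip\noindent{\bf Result 1.} {\it Let $\Omega_m>0$, $\Omega_r\geq0$, $0<\ep\leq1/2$ and $q_0<1$. Prescribe $j_0$, $s_0$ and any finite number of higher kinematical parameters. There is an admissible cosmology with these present values and with $f_R(R_0)=1-\ep$ if and only if}
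\beq
q_0>-1+2\Omega_r,\qquad j_0<q_0+2,\qquad \ep>\Phi(q_0).
\label{main}
\eeq

In particular, the snap and the higher parameters are not restricted at all. The last inequality has a simple approximate form. For $0<\eta<1$, the numerator in Eqn.(\ref{phi}) with $b=\eta$ integrates to $(1-\eta)^3(1+3\eta+6\eta^2)/(5\eta^3)$, while $\eta^4\leq h^2a^4+C\leq1$. Therefore
\beq
\frac{\Omega_m(1-\eta)^3}{2\eta}\leq\Phi\leq\frac{\Omega_m(1-\eta)^3}{2\eta^9}.
\label{two}
\eeq
Since $q_*-q_0=\frac32\Omega_m(1-\eta)$ today, Eqn.(\ref{main}) gives
\beq
(q_*-q_0)^3<\frac{27}{4}\,\Omega_m^2\,\ep,
\qquad\mbox{that is,}\qquad
-(1+w_0)\Omega_{\rm de}<(2\Omega_m^2\ep)^{1/3}.
\label{cube}
\eeq
The two bounds in Eqn.(\ref{two}) agree as $\eta\to1$, so neither the exponent nor the constant can be improved. The rest of this section is devoted to the proof of Result 1.

\subsection{Constant curvature}

The extremal evolution is an interval of constant curvature, which corresponds to a corner in the graph of $f$. The solution of $3u'+12u=12h^2$ with $u=1$ today is
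$$
\bar u=\bar H^2=h^2+Ca^{-4}.
$$
Suppose that $\eta>0$, fix $0<b<1$, and write $m_b=\Omega_m/b^3$. Let $\bar y$ be the solution of
\beq
\bar u(\bar y+\bar y')-2h^2\bar y=\tfrac14m_b-m+\tfrac34\Omega_mb\,a^{-4}
\label{y1}
\eeq
that vanishes at $a=b$. The left-hand side is $a\bar H^3(\bar y/a\bar H)'$, and one integration shows that $\bar y=\Phi_b$ at $a=1$. The right-hand side vanishes at $a=b$, and hence so does $\bar y'$. Applying $d/dN+4$ to Eqn.(\ref{y1}) we obtain
\beq
\frac{\bar H}{a^3}\,(a^3\bar H\bar y')'=m_b-m+4h^2\bar y.
\label{y2}
\eeq
For $a\geq b$ this is equivalent to $\bar y=T\bar y$, where
$$
Ty=\int_{\ln b}^N\frac{dN_1}{a^3\bar H}\int_{\ln b}^{N_1}\frac{a^3(m_b-m+4h^2y)}{\bar H}\,dN_2 .
$$
The map $T$ is of Volterra type and preserves inequalities, so its iterates starting from $y=0$ increase to $\bar y$. It follows that $\bar y'>0$ for $a>b$. Eqn.(\ref{y2}) also gives $\bar y''=0$ and $\bar y'''=3m_b/\bar u>0$ at $a=b$.

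\subsection{Necessity}

Take an admissible cosmology, and set $q=q_0$ in Eqn.(\ref{def}), so that $R_0=12h^2$. Write $f_0=f(R_0)$ and $F_0=1-\ep$. The condition on $j_0$ is just $R'<0$.

Since $(a^4u)'=a^4R/3$ and $R\geq R_0$ in the past, we have
\beq
u\leq\bar u\qquad\mbox{for }a\leq1.
\label{ub}
\eeq
The convexity of $f$ gives $f_0\geq f+F(R_0-R)$, that is, $W\geq2h^2F-f_0/6$. Using $F'<0$ and Eqn.(\ref{ub}) in Eqn.(\ref{fr}), we get $\bar uF\geq m+r+2h^2F-f_0/6$. This can be rewritten as
\beq
\frac{f_0}{6}\geq h^2F+\frac m4-\frac{k}{a^4},\qquad k=CF-\Omega_r-\tfrac34\Omega_ma.
\label{f0}
\eeq
As $m$ diverges for $a\to0$, $k$ must be positive for small $a$. Because $0<F<1$, this implies $C>\Omega_r$, which is the first inequality in Eqn.(\ref{main}). If $\eta\geq1$ there is nothing else to prove.

If $\eta<1$, note that $k<\frac34\Omega_m(\eta-a)$. Hence $k$ vanishes at some $a=b<\eta$. Let $F_b$ be the value of $F$ there. Eqn.(\ref{f0}) at $a=b$ reads
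\beq
2f_0\geq R_0F_b+3m_b.
\label{fb}
\eeq
We use convexity again, now as $f\geq f_0+F_0(R-R_0)$. Since $F<1\leq2F_0$,
\beq
2f-RF\geq2f_0-R_0F+(2F_0-F)(R-R_0)\geq2f_0-R_0F.
\label{cv}
\eeq
On $b\leq a\leq1$, the function $y=F_b-F$ and its derivative are non-negative. Eqns.(\ref{tr}), (\ref{fb}) and (\ref{cv}) give
$$
\frac{H}{a^3}\,(a^3Hy')'\geq m_b-m+4h^2y\geq0.
$$
Integrating twice, and using $H\leq\bar H$ each time, we find $y\geq Ty$. By iteration, $y\geq\bar y$. At $a=1$ this yields
$$
\ep=(1-F_b)+y>\Phi_b>\Phi_\eta ,
$$
as required.

\subsection{Sufficiency}

Assume now that Eqn.(\ref{main}) holds. We shall build smooth functions $u>0$ and $F$ that solve Eqn.(\ref{lin}), with $F'<0$ and $R'<0$, and recover $f$ at the end.

\subsubsection{The limiting solution}

The function $\Phi(q)$ is continuous. It is strictly decreasing while $0<\eta<1$, because both $\eta$ and the denominator in Eqn.(\ref{phi}) increase with $q$. By Eqn.(\ref{two}) it diverges as $\eta\to0$. Hence the equation $\Phi=\ep$ has a root below $q_0$. Choose $q<q_0$ slightly above this root. In what follows $h$, $C$, $\eta$, $\bar u$ and $\Phi$ refer to this $q$.

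Define $F_b=(\Omega_r+\frac34\Omega_mb)/C$, which equals 1 for $b=\eta$. As $b$ goes from $0$ to $\eta$, $F_b-\Phi_b$ increases from $-\infty$ to $1-\Phi>1-\ep$. We fix $b<\eta$ by $F_b-\Phi_b=1-\ep$. Then
$$
0<1-F_b<\ep-\Phi,
$$
so $1-F_b$ and $\eta-b$ are as small as we wish.

By Eqn.(\ref{y1}), the function $\bar F=F_b-\bar y$ obeys
$$
\bar u(\bar F+\bar F')-2h^2\bar F=m+r-h^2F_b-\tfrac14m_b .
$$
Differentiating, we see that the pair $(\bar u,\bar F)$ solves Eqn.(\ref{lin}). Also, $\bar F=1-\ep$ today. On an interval $J$ that extends from slightly below $\ln b$ to $N=0$ we have $\bar F'\leq0$. At $\ln b$, $\bar F'$ vanishes and $\bar F''$ has a simple zero.

\subsubsection{The recent past}

Let $\chi$ solve the homogeneous version of Eqn.(\ref{lin}) with $u=\bar u$, and with $\chi=0$, $\chi'=-1$ today. This equation can be written as
$$
\left(\frac{\bar H\chi'}{a}\right)'=\frac{4C\chi}{a^5\bar H}.
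$$
Since $C>0$, integration towards the past keeps $\chi>0$ and $\chi'<0$. Thus $\bar F+\sigma\chi$ has a strictly negative derivative on $J$ for every $\sigma>0$.

By Eqn.(\ref{R}), prescribing $q_0,j_0,s_0,\ldots$ is the same as prescribing $R,R',R'',\ldots$ at $N=0$. These values satisfy $0<R_0<12h^2$ and $R'<0$. We can therefore choose smooth functions $R(N)$ on $J$, with $R'<0$ and with these values at $N=0$, that converge to $12h^2$ boundedly on $J$ and uniformly away from $N=0$.

For each of them, solve Eqn.(\ref{R}) for $u$, with $u=1$ today. Then solve Eqn.(\ref{lin}) for $F$, with the present value and derivative of $\bar F+\sigma\chi$. In the limit, $u\to\bar u$ uniformly, and the coefficients of Eqn.(\ref{lin}) converge in $L^1$. Hence $F\to\bar F+\sigma\chi$ in $C^1(J)$, and in $C^2$ away from $N=0$.

Taking first $\sigma$ small and then $R$ close to its limit, we obtain $u>0$ and $F'<0$ on $J$. Moreover, $F''$ vanishes at a point $N_1$ as close to $\ln b$ as we wish. There $F(N_1)$ is arbitrarily close to $F_b$, and $v_1=-F'(N_1)>0$ is arbitrarily small.

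\subsubsection{The remote past}

Let $x=N_1-N$, and fix a smooth $\psi\geq0$ with unit integral and support in $1<x<2$. For $x\geq0$ we continue $F$ by
$$
F'=-v_1e^{-x^2}-A\psi(x),\qquad A=1-F(N_1)-\tfrac12\sqrt\pi\,v_1 .
$$
By the choices above, $A$ is positive and $v_1+A$ is as small as we wish. Thus $F'<0$, $F\to1$ as $N\to-\infty$, and the first three derivatives of $F$ are $O((v_1+A)e^{-x})$.

Now solve Eqn.(\ref{lin}) for $u$. The source term keeps $u$ positive towards the past, and Gronwall's inequality shows that $u$ and $u'$ are $O(m+r)$. The constants are uniform, because $N_1$ and $u(N_1)$ stay close to fixed values. Since $(m+r)e^{-x}=O(m)$, the right-hand side of Eqn.(\ref{third}) is $-3m\,[1+O(v_1+A)]$. Hence $R'<0$, and $R\to\infty$ as $N\to-\infty$.

The function $F_>$ found on $J$ and the continuation $F_<$ agree to second order at $N_1$. To make the junction smooth, replace $F_<$ by $\theta F_>+(1-\theta)F_<$. Here $0\leq\theta\leq1$ is a fixed smooth function of $(\ln x)/L$, equal to 1 for $x\leq e^{-2L}$ and to 0 for $x\geq e^{-L}$.

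We have $x^nd^n\theta/dx^n=O(1/L)$ for $n=1,2,3$, and $F_>-F_<=O(x^3)$. Therefore, as $L\to\infty$, the values of $F$, $F'$, $F''$, $u$ and $u'$ in the transition region tend to those at $N_1$, while
$$
F'''=\theta F_>'''+(1-\theta)F_<'''+O(1/L).
$$
The right-hand side of Eqn.(\ref{third}) is then a convex combination of two negative numbers, up to an error that tends to zero. So $F'<0$ and $R'<0$ are preserved for large $L$, and the estimates for larger $x$ still apply.

\subsubsection{The Lagrangian}

The function $R(N)$ maps $(-\infty,0]$ smoothly and monotonically onto $[R_0,\infty)$. Define $W$ by Eqn.(\ref{fr}), and let $f=RF-6W$, regarded as a function of $R$. Eqn.(\ref{lin}) is equivalent to $W'=RF'/6$. Therefore $f_R=F$ and $f_{RR}=F'/R'>0$, and $f_R\to1$ at large $R$. This is an admissible cosmology with the prescribed parameters, which completes the proof of Result 1.

\section{Comparison with the $\Lambda$CDM model}

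We turn now to the whole expansion history. It will be compared with
$$
u_\Lambda=H_\Lambda^2=m+r+\lambda,
$$
where $\lambda$ is a constant. For an arbitrary interval of non-negative redshifts, let $D=\int dz/H$ and $D_\Lambda=\int dz/H_\Lambda$ be the comoving distances, and let $M$ be the maximum of $1/(aH_\Lambda)$ on that interval. The exponents found below come from interpolation between a function and a one-sided bound on one of its derivatives, an idea that goes back to Landau \cite{landau}.

\subsection{Admissible cosmologies}

Here we take $\lambda=W(R_0)$, and assume that it is non-negative \footnote{This holds automatically if $f$ is convex on $R\geq0$ and $f(0)\leq0$.}.

\medskip\noindent{\bf Result 2.} {\it In every admissible cosmology with $\lambda\geq0$ and $\ep\leq10^{-2}$,}
\begin{eqnarray}
0\leq D_\Lambda-D&\leq&0.53\,\ep\,(2D_\Lambda+M),\label{bD}\\
0\leq1-H_\Lambda/H&\leq&2\,\ep^{2/3}\qquad(N\leq0),\label{bH}\\
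|q-q_*|&\leq&K\ep^{1/3}\qquad(N\leq-\ep^{1/3}),\label{bq}
\end{eqnarray}
{\it where $K$ is a universal constant. None of the three exponents can be increased.}
\medskip

To prove this, set $\delta=1-F$ and $v=\delta'>0$. Since $W$ decreases with time, $W\geq\lambda$. Eqn.(\ref{fr}) becomes
\beq
1-\frac{u_\Lambda}{u}=\delta+v+\frac{W-\lambda}{u}\geq0,
\label{id}
\eeq
and in particular $m\leq u$.

Result 1 can be applied with any epoch as the present one. It gives $q>-1$ and, by Eqn.(\ref{cube}), $2(q_*-q)<(54\delta)^{1/3}$. Eqn.(\ref{lin}) and $q<1$ then imply
$$
v'=2(q_*-q)+2(1+q)\delta+(2+q)v<(54\delta)^{1/3}+4\delta+3v .
$$
At any point where $v=3\delta^{2/3}$, we have
$$
v'<\delta^{1/3}\left(3.78+4\delta^{2/3}+9\delta^{1/3}\right)<6\delta^{1/3}=(3\delta^{2/3})',
$$
because $\delta\leq10^{-2}$. So if $v>3\delta^{2/3}$ at some time, the same is true at all earlier times. But then $(\delta^{1/3})'>1$, and $\delta$ would vanish at a finite $N$, which is impossible. Hence $v\leq3\delta^{2/3}$.

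Next, because $R$ decreases and $q>-1$,
$$
W-\lambda=\frac16\int_N^0Rv\,dN\leq(1-q)\,u\,(\ep-\delta)\leq2u(\ep-\delta).
$$
Eqn.(\ref{id}) yields $1-u_\Lambda/u\leq v+2\ep<0.16$. Dividing by $1+H_\Lambda/H>1.91$ we obtain
\beq
0\leq1-\frac{H_\Lambda}{H}\leq0.53\,(v+2\ep).
\label{pt}
\eeq
The bound on $v$ now gives Eqn.(\ref{bH}). Multiplying Eqn.(\ref{pt}) by $1/(aH_\Lambda)$ and integrating over $N$, with $\int v\,dN\leq\ep$, gives Eqn.(\ref{bD}).

The lower bound on $q-q_*$ is Eqn.(\ref{cube}). For the upper bound, note that $R(N)$ is at least the average of $R=3u'+12u$ over $[N,N+\ep^{1/3}]$. By Eqn.(\ref{bH}), replacing $u$ by $u_\Lambda$ changes this average by $O(\ep^{1/3})u$. Thus
$$
R\geq3u_\Lambda'+12u_\Lambda-O(\ep^{1/3})u ,
$$
and $q=1-R/6u\leq q_*+O(\ep^{1/3})$.

\subsubsection{Optimality}

Fix $\Omega_m+\Omega_r<1$, let $\ep\to0$, and take the solutions built in the proof of Result 1. By Eqn.(\ref{two}), $\ell=1-\eta$ is asymptotic to $(2\ep/\Omega_m)^{1/3}$. These solutions have $\lambda>0$, because $F'=O(\ell^2)$ today. Their Hubble parameter is as close as we wish to $\bar H$ on $0\leq z\leq\ell$.

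The expansion law $\bar H$ has $R'=0$, whereas $H_\Lambda$ has $R'=-9m$. Since $R'$ is a smooth function of $H$ and its first two derivatives, the second-order Taylor polynomial of $1/\bar H-1/H_\Lambda$ at $z=0$ has a coefficient that stays away from zero. The remainder is $O(z^3)$. Hence there is a constant $c>0$ such that, for small $\ep$,
$$
\max_{z\leq\ell}\left|\frac1{\bar H}-\frac1{H_\Lambda}\right|\geq c\,\ell^2,\qquad
\max_{z\leq\ell}\left|\int_0^z\left(\frac1{\bar H}-\frac1{H_\Lambda}\right)dz\right|\geq c\,\ell^3 .
$$
These are of order $\ep^{2/3}$ and $\ep$. The argument is unchanged if the parameters of $H_\Lambda$ are refitted within any fixed compact set on which $H_\Lambda$ and the dust density are positive.

Finally, along $\bar H$ we have $q_*-q=(3m/2\bar u)(1-b/a)+O(1-F_b)$. At $N=-\ep^{1/3}$ this is of order $\ep^{1/3}$, because $2/\Omega_m>1$.

\subsection{Oscillating solutions}

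Solutions of viable theories may contain fast oscillations of the curvature \cite{staro}, which are not covered by Results 1 and 2. The bound on the distances survives them, and needs no condition on $f_{RR}$.

\medskip\noindent{\bf Result 3.} {\it Let $f$ be any smooth function. Consider an expanding solution with $\Omega_m+\Omega_r<1$, such that $R\geq0$ and $|f_R-1|\leq\ep$ for $-\infty<N\leq2\sqrt\ep$. If $\ep$ is small enough, there is a $\lambda>0$ such that, for $N\leq0$,}
\beq
|H_\Lambda/H-1|\leq K\sqrt\ep,\qquad|D-D_\Lambda|\leq K\ep\,(D_\Lambda+M).
\label{osc}
\eeq
{\it Both $K$ and the threshold for $\ep$ depend only on $\Omega_m+\Omega_r$.}
\medskip

Let $\Sigma=2F+F'$ and $E=m+r$. Eqn.(\ref{lin}) reads
\beq
F''=F'+(1+q)\Sigma+E'/u .
\label{Fpp}
\eeq
At a zero of $\Sigma$ it gives $\Sigma'=-6F+E'/u<0$. So once $\Sigma\leq0$ it stays non-positive, $F'\leq-2F\leq-1$, and $F$ leaves its allowed range within an interval $2\ep$ of $N$. Hence $\Sigma>0$ for $N\leq\sqrt\ep$.

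In this range, $q\leq1$ and Eqn.(\ref{Fpp}) give $F''\leq3F'+4F\leq3F'+5$. For $N\leq0$ and $0\leq x\leq\sqrt\ep$ it follows that
$$
F'(N+x)\leq e^{3x}F'(N)+\tfrac53(e^{3x}-1),\qquad
F'(N-x)\geq e^{-3x}F'(N)-\tfrac53(1-e^{-3x}).
$$
Integrate both inequalities over $x$, and use that $F$ varies by at most $2\ep$. The result is $F'=O(\sqrt\ep)$ for $N\leq0$.

Now introduce $Y=u\Sigma^2/(4F^3)$, which is the squared Hubble parameter of the Einstein frame, and $g=F^{-2}-1=O(\ep)$. Eqn.(\ref{lin}) is equivalent to
$$
Y'=E'\left(1+g-\tfrac14g'\right)-\frac{3F'^2}{F\Sigma}\,Y .
$$
The term in $g'$ is removed by passing to $X=Y+E'g/4$, which satisfies
$$
X'=E'+O(\ep)(E+Y).
$$
Define $\lambda$ by $X=E+\lambda$ at $N=0$, so that $\lambda=1-\Omega_m-\Omega_r+O(\sqrt\ep)>0$. Then $V=X-u_\Lambda$ vanishes today and obeys $|V'|\leq O(\ep)(u_\Lambda+|V|)$.

For $N\leq N'\leq0$ we have $u_\Lambda(N')\leq O(1)\,e^{-3(N'-N)}u_\Lambda(N)$. Gronwall's inequality therefore gives $V=O(\ep)u_\Lambda$, uniformly in $N\leq0$. Thus $Y=u_\Lambda[1+O(\ep)]$, which means that
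$$
\frac{H_\Lambda}{H}=1+\frac{F'}{2}+O(\ep).
$$
This proves the first bound in Eqn.(\ref{osc}). For the second, multiply by $1/(aH_\Lambda)$ and integrate the term $F'=(F-1)'$ by parts. The boundary terms are $O(\ep)M$. The remaining integral is $O(\ep)D_\Lambda$, because the logarithmic derivative of $aH_\Lambda$ lies between $-1$ and $1$.

\section{Some applications}

In the following examples the matter fraction is $0.3$ and radiation is neglected.

\begin{itemize}

\item For $\ep=10^{-6}$, Eqn.(\ref{cube}) gives $-(1+w_0)\Omega_{\rm de}<5.7\times10^{-3}$. By Eqn.(\ref{two}) and Result 1, the value $5\times10^{-3}$ does occur in an admissible cosmology. This is several hundred times the limit found in \cite{chl} under the same conditions. That limit is therefore a property of the parametrization of $w$ adopted there.

\item On the side $w_0>-1$, Result 1 allows any $q_0<1$, however small $\ep$ may be. Eqn.(\ref{bq}) shows that such a departure can exceed $O(\ep^{1/3})$ only at redshifts below about $\ep^{1/3}$. Present values of the kinematical parameters are thus a weak test of the class.

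\item Distances are a strong test. In units of the present value of $1/H_\Lambda$, we have $M<1.16$, and $D_\Lambda>0.44$ from the observer to any $z\geq0.5$. Eqn.(\ref{bD}) then bounds the relative deviation by $2.5\,\ep$. A departure of one per cent from the $\Lambda$CDM distances in this range requires $\ep\geq4\times10^{-3}$. Should the indications of evolving dark energy in \cite{desi} be confirmed at that level, they would exclude every admissible cosmology with $\lambda\geq0$ and $\ep\leq10^{-4}$, whatever the form of $f$.

\end{itemize}

\section{Conclusions}

For admissible cosmologies with $\ep\leq1/2$, the model-by-model constraints of \cite{over,pb} have been replaced by Eqn.(\ref{main}), which describes exactly the set of allowed parameters. The closeness of these theories to the $\Lambda$CDM model is measured by $\ep$ for the distances, by $\ep^{2/3}$ for the Hubble parameter, and by $\ep^{1/3}$ for the equation of state.

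Several matters have been left aside. Only flat backgrounds were considered. The Lagrangians that nearly saturate the bounds have a sharp bend close to $R_0$, and no claim is made about their naturalness or about the growth of structure in them. It also remains to be decided whether the exponent $1/2$ in Result 3 is optimal.

\end{document}
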